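# Inner twisting of conformal blocks in every genus, without rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamauchi proved, for rational vertex operator algebras, that certain commuting inner automorphisms of finite order do not change the genus one twisted conformal blocks. He suggested that the same holds in higher genus. We prove this for simple $C_2$-cofinite vertex operator algebras of CFT type, rational or not. The automorphisms may have infinite order and need not be semisimple or commute. For commuting twists we give an explicit convergent formula for the isomorphism. In genus one it extends Yamauchi's transformation law to pseudo-traces and to arbitrary commuting primary vectors of weight one.

## 1. Introduction

Throughout, $V$ is a $C_2$-cofinite vertex operator algebra of CFT type, with conformal vector $\omega\neq0$ and central charge $c$. We assume that $u\mapsto u_{(0)}$ is injective on $V_1$. This is automatic if $V$ is simple (Lemma 2.1), and in particular if $V$ is rational.

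For $u,v\in V_1$ put $u_{(1)}v=\langle u,v\rangle\mathbf 1$ and
$$\sigma(u)=e^{-2\pi \mathrm i u_{(0)}},\qquad \Delta(u,z)=z^{u_{(0)}}\exp\Big(-\sum_{j\ge1}\frac{u_{(j)}}{j}(-z)^{-j}\Big).$$
The $\sigma(u)$ generate the group $N$ of inner automorphisms. It is a connected complex Lie group with Lie algebra $V_1$, normal in $\operatorname{Aut}V$. For a $V$-module $W$, let $\Delta(u)W$ be the $\sigma(u)$-twisted module $(W,Y_W(\Delta(u,z)\,\cdot\,,z))$ of [L, HS].

### 1.1 Known results

Let $M$ be a $g$-twisted module with an invertible operator $\varphi$ such that $\varphi Y_M(a,z)=Y_M(ha,z)\varphi$. Write $q=e^{2\pi\mathrm i\tau}$, let $o(a)$ be the zero mode, and put
$$T_M(a,\tau)=\operatorname{Tr}_M o(a)\varphi^{-1}q^{L_0-c/24},$$
$$Z_M(a;u,v;\tau)=e^{\pi\mathrm i\langle u,v\rangle}\operatorname{Tr}_M o(\Delta(u,1)a)\,e^{2\pi\mathrm i v_{(0)}}\varphi^{-1}q^{L_0+u_{(0)}+\frac12\langle u,u\rangle-\frac c{24}}.$$

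Building on [Z, DLM, M1], Yamauchi [Y] proved that the $Z_M$ are genus one blocks for $(g\sigma(u),h\sigma(v))$, and that they transform under $SL_2(\mathbb Z)$ by the same matrices as the $T_M$. He assumes that $\langle g,h\rangle$ is finite abelian and that $V$ is $k$-rational for all $k\in\langle g,h\rangle$. His vectors $u,v$ are commuting, invariant, primary and semisimple with rational eigenvalues.

The closest later results are these.

* Krauel [K] allows complex eigenvalues, for rational $V$, semisimple $u,v$ and $g=h=1$, assuming convergence. Jacobi transformation laws for strongly rational $V$ are in [KM].
* Arakawa and van Ekeren [AE], and Arakawa, van Ekeren and Li [AEL], prove Jacobi invariance in genus one for a semisimple current, under relative or stable rationality. They also treat algebras that are not $C_2$-cofinite, which we do not.
* Miyamoto [M2] proves modular invariance of untwisted pseudo-traces without rationality.
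* In higher genus, untwisted blocks form vector bundles with projectively flat connections [TUY, DGT, G]. Blocks twisted by finite groups are defined in [FS]. Twisted $\mathcal D$-modules of coinvariants on moduli of bundles are constructed in [FBZ, Ch. 17–18].

### 1.2 New results

Let $X$ be a compact connected Riemann surface of any genus, with marked points $S=\{x_1,\dots,x_n\}$, $n\ge1$, and local coordinates $z_i$. Let $g_i\in\operatorname{Aut}V$ be arbitrary, and let $W_i$ be a finitely generated $g_i$-twisted module.

A *flat twist* $\rho$ of type $(g_1,\dots,g_n)$ is a flat $\operatorname{Aut}V$-bundle on $X\setminus S$, framed near each $x_i$, with local monodromy $g_i$. We also regard $\rho$ as a representation of the fundamental groupoid with one base point near each $x_i$. It has a space of conformal blocks
$$\operatorname{Bl}(\rho;W_\bullet)\subset(W_1\otimes\dots\otimes W_n)^*,$$
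defined in §2.

A family $\rho_t$ of fixed type over a connected complex manifold is *inner* if $t\mapsto\rho_t(\ell)\rho_{t_0}(\ell)^{-1}$ is a holomorphic map into $N$ for every element $\ell$ of the groupoid.

**Theorem 1.** *The spaces $\operatorname{Bl}(\rho;W_\bullet)$ are finite-dimensional. As the pointed curve varies and $\rho$ varies in an inner family, they form a holomorphic vector bundle whose projectivization has a canonical flat connection.*

*Consequently a path from $t_0$ to $t_1$ gives an isomorphism $\operatorname{Bl}(\rho_{t_0};W_\bullet)\cong\operatorname{Bl}(\rho_{t_1};W_\bullet)$. Up to scalars it commutes with transport along paths of pointed curves, and hence with the action of the mapping class group.*

The next theorem compares twists that need not lie in one inner family.

**Theorem 2.** *Let $\rho$ and $\rho'$ have types $(1,g_2,\dots,g_n)$ and $(g_1',g_2,\dots,g_n)$, with $g_1'$ of finite order. Suppose that $\rho\equiv\rho'$ modulo $N$. Then there is $u\in V_1$ with $\sigma(u)=g_1'$ and*
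$$\operatorname{Bl}(\rho;W_1,\dots,W_n)\cong\operatorname{Bl}(\rho';\Delta(u)W_1,W_2,\dots,W_n).$$
*If $g'_1=1$ and $N$ is simply connected, one can take $u=0$.*

In particular, the blocks twisted by any flat $N$-bundle on $X$ are isomorphic to untwisted blocks. The correction $\Delta(u)$ cannot be omitted in general (§7).

For commuting twists the isomorphism is explicit, with no scalar ambiguity.

**Theorem 3.** *Let $\mathfrak h\subset V_1$ be an abelian subalgebra fixed pointwise by $\rho$, with $L_1\mathfrak h=0$. Let $\xi\in H^1(X,S;\mathfrak h)$. Choose a multivalued $\mathfrak h$-valued meromorphic function $F$ with poles in $S$ and additive monodromy $2\pi\mathrm i\xi$, and let $F_i$ be its branch at $x_i$. Put*
$$K=\sum_i\operatorname{Res}_{z_i}Y_{W_i}(F_i(z_i),z_i),\qquad(\Theta_\xi\phi)(w)=\sum_{l\ge0}\frac{\phi(K^lw)}{l!}.$$
*For every block $\phi$ this series converges absolutely, and locally uniformly in families. It is independent of $F$ and defines an isomorphism*
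$$\Theta_\xi:\operatorname{Bl}(\rho;W_\bullet)\to\operatorname{Bl}(\rho\,\sigma(\xi);W_\bullet).$$
*Transport along families of curves is given locally by differential operators independent of the flat twist, and $\Theta_\xi$ commutes with these operators exactly.*

For any commuting $g,h\in\operatorname{Aut}V$, let $\mathcal C(g,h)$ be the space of genus one blocks defined in §6. For $A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ put $(T|A)(a,\tau)=T((\gamma\tau+\delta)^{-L[0]}a,A\tau)$, where $L[0]$ is Zhu's grading operator.

**Theorem 4.** *Let $g,h$ be any commuting automorphisms. Let $u,v\in V_1$ be fixed by both, with $u_{(0)}v=0$ and $L_1u=L_1v=0$.*

*(a) There is a canonical isomorphism $\Theta_{u,v}:\mathcal C(g,h)\to\mathcal C(g\sigma(u),h\sigma(v))$, and*
$$(\Theta_{u,v}T)|A=\Theta_{\alpha u+\gamma v,\ \beta u+\delta v}(T|A).$$

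*(b) Suppose $g$ has finite order and $T_M\in\mathcal C(g,h)$ is a trace or pseudo-trace function. Then $Z_M(a;u,v;\tau)$ converges for all $\tau$ in the upper half plane and equals $(\Theta_{u,v}T_M)(a,\tau)$.*

*Thus every relation $T_M|A=\sum_{M'}A_{MM'}T_{M'}$ among such functions implies*
$$Z_M\big((\gamma\tau+\delta)^{-L[0]}a;u,v;A\tau\big)=\sum_{M'}A_{MM'}\,Z_{M'}(a;\alpha u+\gamma v,\beta u+\delta v;\tau).$$

This contains the main theorem of [Y] and Krauel's complex-eigenvalue version of it. It needs no rationality, no semisimplicity of $u_{(0)}$ or $v_{(0)}$, and no convergence hypothesis on $Z_M$.

**Corollary 5.** *Suppose in addition that $V$ is rational and $L_1V_1=0$.*

*(a) There is a finite subgroup $\Phi\subset\operatorname{Aut}V$ with the following property. In every genus, and for every $\rho$ of type $(1,\dots,1)$, the isomorphism of Theorem 2 holds with some $\Phi$-valued $\rho'$.*

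*(b) Every commuting pair in $\operatorname{Aut}V$ has the form $(g\sigma(u),h\sigma(v))$, with $g,h,u,v$ as in Theorem 4 and $g,h$ of finite order. Its genus one blocks have the basis $Z_M(\,\cdot\,;u,v;\tau)$, where $M$ runs over the irreducible $h$-stable $g$-twisted modules. These bases transform by the Dong–Li–Mason matrices of $(g,h)$.*

The connection is built by the localization method of [TUY, FBZ], and Lemma 3.2 follows the differential-equation argument of [G]. The untwisted case of Theorem 1 is known, and for affine algebras independence of the principal bundle is classical. To my knowledge, Theorems 1–4 are new in the generality stated.

## 2. Twisted conformal blocks

**Lemma 2.1.** *If $V$ is simple, then $u\mapsto u_{(0)}$ is injective on $V_1$.*

*Proof.* We adapt an argument given in [H] for rational $V$. Let $\chi(a)$ be the vacuum component of $a$, and suppose $u_{(0)}=0$. Then $\Delta(tu)V$ is an $\mathbb N$-graded untwisted module with top level $\mathbb C\mathbf 1$. So $\chi\circ\Delta(tu,1)$ is a character of Zhu's algebra. That algebra is finite-dimensional, so this character does not depend on $t$.

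Differentiating in $t$ gives $\chi(u_{(j)}a)=0$ for $a\in V_j$. Hence $\chi(Y(u,z)a)=0$ for all $a$, and skew-symmetry gives $\chi(Y(a,z)u)=0$. The ideal spanned by the vectors $a_{(j)}u$ is therefore proper, so $u=0$. ∎

### 2.1 Local operators

A *$V$-valued function* is a holomorphic function of $z$, and possibly of parameters, with values in some $V_{\le e}=\bigoplus_{j\le e}V_j$. On such functions define
$$\operatorname{ad}s=\sum_{j\ge0}\frac1{j!}(\partial_z^js)_{(j)},\qquad \mathsf d=\partial_z+L_{-1}.$$
The commutator and translation formulas give
$$[\operatorname{ad}s,\operatorname{ad}s']=\operatorname{ad}((\operatorname{ad}s)s'),\qquad \operatorname{ad}(\mathsf ds)=0=[\mathsf d,\operatorname{ad}s].$$

Put $V^\flat=\mathbb C\mathbf 1\oplus V_1\oplus\mathbb C\omega$. For a $V^\flat$-valued function $r=f_0\mathbf 1+F+f\omega$ define
$$\mathsf L_rs=(\operatorname{ad}r)s-\mathsf d(fs)=-\partial_z(fs)+\sum_{j\ge1}\frac{\partial_z^jf}{j!}L_{j-1}s+(\operatorname{ad}F)s.$$
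This operator preserves functions with values in $V_{\le e}$, and those with values in $V^\flat$.

Let $\tilde r$ have $\omega$-coefficient $\tilde f$. Then $\mathsf L_r\tilde r$ has $\omega$-coefficient $f'\tilde f-f\tilde f'$. Also $[\mathsf d\circ f,\mathsf d\circ\tilde f]=\mathsf d\circ(f\tilde f'-f'\tilde f)$. It follows that
$$[\mathsf L_r,\mathsf L_{\tilde r}]=\mathsf L_{\mathsf L_r\tilde r}.\tag{2.1}$$
Moreover,
$$\mathsf L_r=0\iff r\text{ takes values in }\mathbb C\mathbf 1.\tag{2.2}$$
Indeed, if $\mathsf L_r=0$, its first-order part gives $f=0$. Its weight-preserving part then gives $F_{(0)}=0$, so $F=0$.

The *elementary maps* on $V$-valued functions are of three kinds.

1. An automorphism $g\in\operatorname{Aut}V$, independent of $z$ and of all parameters.
2. The map $e^{\operatorname{ad}F}$, for a $V_1$-valued function $F$. An example is $\Delta(u,z)=e^{\operatorname{ad}(u\log z)}$.
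3. A change of coordinate $C_\psi$, given by $(C_\psi s)(\psi(z))=\psi'(z)^{-1}\mathcal U(\psi_z)s(z)$.

Here $\psi_z(y)=\psi(z+y)-\psi(z)$, and $\mathcal U$ is the standard representation of formal coordinate changes, in which $y+\epsilon y^{j+1}$ acts to first order as $1+\epsilon L_j$ [FBZ, G]. Both $F$ and $\psi$ may depend on parameters.

**Lemma 2.2.** *Let $\theta$ be a product of elementary maps, and let $\partial$ be differentiation in a parameter. Then $\theta\mathsf L_r\theta^{-1}=\mathsf L_{\theta r}$ for all $r$, and $\theta\partial\theta^{-1}=\partial+\mathsf L_{\tilde r}$ for some $\tilde r$.*

*Proof.* It suffices to treat a single elementary map. The first kind is clear. Differentiating the definition of $C_\psi$ gives
$$(\partial C_\psi)C_\psi^{-1}=\mathsf L_{f\omega},\qquad f=(\partial\psi)\circ\psi^{-1}.\tag{2.3}$$
So, on germs, a map of the second or third kind is joined to the identity by a path $\theta_\lambda$ with $\dot\theta_\lambda\theta_\lambda^{-1}=\mathsf L_{r_\lambda}$. By (2.1), $\theta_\lambda^{-1}\mathsf L_{\theta_\lambda r}\theta_\lambda$ has zero derivative. This proves the first assertion.

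The second assertion follows from the first, from (2.3), and from
$$(\partial e^{\operatorname{ad}F})e^{-\operatorname{ad}F}=\int_0^1e^{\lambda\operatorname{ad}F}\operatorname{ad}(\partial F)e^{-\lambda\operatorname{ad}F}d\lambda.\qquad∎$$

### 2.2 Twisted modules

Write the Jordan decomposition of $g\in\operatorname{Aut}V$ as $g=g_{ss}e^{2\pi\mathrm i\mathcal N}$. We use twisted modules in the sense of Bakalov [B], with the convention $Y_W(ga,e^{2\pi\mathrm i}z)=Y_W(a,z)$. For $g$ of finite order these are the weak twisted modules of [Y].

If $g_{ss}a=e^{2\pi\mathrm im}a$, put $a_{(m)}=\operatorname{Res}_zY_W(z^{m+\mathcal N}a,z)$. This mode kills any given vector when $\operatorname{Re}m\gg0$. For $l\in\mathbb Z$, the Borcherds identity [B] reads
$$\sum_{j\ge0}(-1)^j\binom lj\Big(a_{(m+l-j)}b_{(k+j)}-(-1)^lb_{(k+l-j)}a_{(m+j)}\Big)=\sum_{j\ge0}\Big(\big(\tbinom{m+\mathcal N}{j}a\big)_{(l+j)}b\Big)_{(m+k-j)}.\tag{2.4}$$

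A *$g$-function* is a finite sum of terms $f(z)z^{m+\mathcal N}a$, with $a,m$ as above and $f$ meromorphic at $0$. It satisfies $s(e^{2\pi\mathrm i}z)=gs(z)$, and it acts on $W$ by $s_W=\operatorname{Res}_zY_W(s(z),z)$. We have $(\mathsf ds)_W=0$. Together with the case $l=0$ of (2.4), this gives
$$[r_W,s_W]=(\mathsf L_rs)_W\tag{2.5}$$
for $g$-functions $r,s$, where $r$ takes values in $V^\flat$.

### 2.3 Twists and blocks

Let $\mathcal X\to B$ be a holomorphic family of compact connected Riemann surfaces over a complex manifold. Let $x_1,\dots,x_n$ be disjoint sections with local coordinates $z_i$, and let $S$ be their union. Cover $\mathcal X$ by disjoint coordinate discs $U_i$ around the $x_i$ and by further coordinate charts missing $S$. Greek indices run over all the charts.

A *twist* $\mathcal V$ of type $(g_1,\dots,g_n)$ is a sheaf glued from $g_i$-functions on $U_i$ and $V$-valued functions on the other charts. Its transition maps are required to be locally products of elementary maps.

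A flat twist has transition maps $g_{\mu\nu}C_{\psi_{\mu\nu}}$. An inner family of flat twists is also a twist: locally in $t$ we have $g_{\mu\nu}(t)=e^{\operatorname{ad}F(t)}g_{\mu\nu}(t_0)$ with $F(t)\in V_1$.

The sections with values in $V_{\le e}$ are the meromorphic sections, with poles in $S$, of a vector bundle $\mathcal V_{\le e}$ on $\mathcal X$. A frame over $U_i$ is given by the functions $z_i^{m+\mathcal N_i}a$ with $0\le\operatorname{Re}m<1$. In the same way we obtain vector bundles $\mathcal V^\flat$ and $\mathcal A=\mathcal V^\flat/\mathcal V_{\le0}$. From now on, "meromorphic" means meromorphic with poles only in $S$.

Put $\mathbb W=W_1\otimes\dots\otimes W_n$. A global section $s$ of $\mathcal V$ acts on $\mathbb W$ by $s_{\mathbb W}=\sum_i(s|_{U_i})_{W_i}$. A *block* on the fibre $X_b$ is a functional $\phi\in\mathbb W^*$ such that $\phi\circ s_{\mathbb W}=0$ for all global sections $s$ on $X_b$. For the trivial twist this is the usual definition.

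We use a standard consequence of the ampleness of $S$, Grauert's base change theorem and Cartan's Theorem B.

**(V)** Restrict the family to a relatively compact coordinate polydisc in $B$. For every vector bundle $\mathcal E$ on the original family and all large $k$, the restricted family has $H^1(\mathcal E(kS))=0$, and every section of $\mathcal E(kS)$ on one of its fibres extends over it.

## 3. Proof of Theorem 1

We prove the assertions about the vector bundle and its connection for an arbitrary twist. Replace $B$ by a polydisc as in (V). Put $R=\mathcal O(B)$, and let $J\subset\mathbb W\otimes R$ be the sum of the images of all $s_{\mathbb W}$. By (V), the blocks at $b$ are exactly the functionals that kill the values of $J$ at $b$.

**Lemma 3.1.** *There is a finite-dimensional subspace $\mathbb W_0\subset\mathbb W$ with $\mathbb W\otimes R=\mathbb W_0\otimes R+J$.*

*Proof.* Let $W$ be one of the $W_i$, generated by a finite-dimensional subspace $W^0$. Filter $W$ by letting the $p$-th step be spanned by the vectors
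$$a^1_{(m_1)}\cdots a^l_{(m_l)}w,\qquad w\in W^0,\quad\sum_j\operatorname{wt}a^j\le p.$$
A mode $a_{(m)}$ with $a\in V_e$ induces an operator $\bar a_{(m)}$ of degree $e$ on $\operatorname{gr}W$. By (2.4) with $l=0$, these operators generate a commutative algebra $\mathcal B$. Since $W^0$ generates $\operatorname{gr}W$ over $\mathcal B$, we have $\bar a_{(m)}=0$ for $\operatorname{Re}m\gg0$.

Put $\bar a(z)=\sum_m\bar a_{(m)}z^{-m-1}$. Taking $l=-1$ and $l=-2$ in (2.4) and comparing degrees gives
$$\overline{a_{(-1)}b}\,(z)=\bar a(z)\bar b(z),\qquad\overline{a_{(-2)}b}\,(z)=0.$$
Choose $d$ such that $V_e\subset C_2(V)$ for $e>d$. Then $\bar a(z)=0$ if $\operatorname{wt}a>d$, and $\bar a(z)$ is nilpotent if $\operatorname{wt}a>0$. Laurent series over a domain form a domain, so the coefficients of a nilpotent series lie in every prime ideal of $\mathcal B$. Hence every $\bar a_{(m)}$ with $\operatorname{wt}a>0$ is nilpotent.

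Give $\mathbb W$ the tensor product filtration. Choose $k$ with $H^1(\mathcal V_{\le e}(kS))=0$ for all $e\le d$. Consider a mode $a_{(m)}$ on $W_i$ with $a\in V_e$, $1\le e\le d$ and $\operatorname{Re}m<-k$. By the vanishing of $H^1$, there is a global meromorphic section $s$ of $\mathcal V_{\le e}$ which, up to poles of order at most $k$, equals $z_i^{m+\mathcal N_i}a$ at $x_i$ and $0$ at the other marked points.

The operator of degree $e$ induced by $s_{\mathbb W}$ is $\bar a_{(m)}$ plus an $R$-linear combination of operators $\bar b_{(m')}$ on the various factors, with $b\in V_e$ and $\operatorname{Re}m'\ge-k$. The latter operators, for $1\le e\le d$, span a finite-dimensional space.

Divide $\operatorname{gr}\mathbb W\otimes R$ by the images of all these induced operators. The quotient is generated from $\bigotimes_i W_i^0$ by $R$ and finitely many commuting nilpotent operators. So it is a finitely generated graded $R$-module. Lift homogeneous generators to $\mathbb W$, and let $\mathbb W_0$ be their span. Induction on the filtration degree finishes the proof. ∎

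**Lemma 3.2.** *Let $\partial$ be a coordinate vector field on $B$. Let $\nabla=\partial+K$, where $K$ is an $R$-linear endomorphism of $\mathbb W\otimes R$, and suppose $\nabla J\subset J$. Along each coordinate disc tangent to $\partial$, every block at one point extends uniquely to a holomorphic family of blocks satisfying*
$$\partial(\phi(w))=\phi(\nabla w)\qquad(w\in\mathbb W\otimes R).\tag{3.1}$$
*The extension depends holomorphically on the initial data.*

*Proof.* By Lemma 3.1 there is an $R$-linear projection $p:\mathbb W\otimes R\to\mathbb W_0\otimes R$ with $w-pw\in J$ for all $w$. Solve the finite linear system
$$\partial(\phi(w))=\phi(pKw),\qquad w\in\mathbb W_0,$$
with the given initial value, and extend $\phi$ by $\phi=\phi\circ p$.

The operator $p\nabla$ preserves $pJ=J\cap(\mathbb W_0\otimes R)$. For $w\in pJ$, all the derivatives $\partial^l(\phi(w))=\phi((p\nabla)^lw)$ therefore vanish at the initial point. So $\phi$ kills $J$ along the whole disc, and (3.1) follows. Uniqueness and holomorphic dependence hold because they hold for the finite system. ∎

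**Construction of $\nabla$.** Let $\partial^\mu$ denote differentiation along $\partial$ in the chart $U_\mu$, with the fibre coordinate held fixed. By Lemma 2.2 and (2.2), we have $\partial^\mu-\partial^\nu=\mathsf L_{r_{\mu\nu}}$ for a unique cocycle $(r_{\mu\nu})$ with values in $\mathcal A$. By (V) we can write $r_{\mu\nu}=r_\nu-r_\mu$ with $r_\mu$ meromorphic. Then
$$\mathcal D=\partial^\mu+\mathsf L_{r_\mu}$$
is a globally defined operator on $\mathcal V$. Lift each $r_i$ to a $V^\flat$-valued $g_i$-function, and put
$$\nabla_\partial=\partial+\sum_i(r_i)_{W_i}.\tag{3.2}$$
By (2.5), $[\nabla_\partial,s_{\mathbb W}]=(\mathcal Ds)_{\mathbb W}$. Hence $\nabla_\partial J\subset J$.

Apply Lemma 3.2 successively in each coordinate direction. A basis of the blocks at the centre of $B$ extends to holomorphic families that form a basis at every point. So the blocks form a vector bundle of finite rank, with the connection $\phi\mapsto\partial\circ\phi-\phi\circ\nabla_\partial$.

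**Independence of choices.** A global meromorphic section of $\mathcal A$ lifts to one of $\mathcal V^\flat$, by (V) for $\mathcal V_{\le0}$. Any local lifts at the $x_i$ differ from this global lift by $\mathbb C\mathbf 1$-valued functions, and these act as scalars. Thus a global meromorphic section of $\mathcal A$ acts on blocks by a scalar function, whichever local lifts are used.

Two choices of $(r_\mu)$ differ by such a section. So the projective connection is canonical, and its local constructions glue.

**Flatness.** For a second coordinate field $\tilde\partial$ we have $[\mathcal D,\tilde{\mathcal D}]=\mathsf L_{e_\mu}$ on $U_\mu$, where
$$e_\mu=\partial\tilde r_\mu-\tilde\partial r_\mu+\mathsf L_{r_\mu}\tilde r_\mu.$$
By (2.2) and Lemma 2.2, the $e_\mu$ form a global meromorphic section of $\mathcal A$. By (2.5), $[\nabla_\partial,\nabla_{\tilde\partial}]=\sum_i(e_i)_{W_i}$. So the curvature is scalar.

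Finally, apply this to the product of a small family of pointed curves and the parameter space of an inner family. Projective flatness says that the transports in the two factors commute up to scalars. Subdividing a path of curves gives the last assertion of Theorem 1. ∎

## 4. Proof of Theorem 2

For a holomorphic map $\eta$ into $N$, write formally $\eta(z+y)=\eta(z)\exp(\sum_{j\ge1}u_j(z)y^j)$ with $u_j(z)\in V_1$. Put
$$\Gamma(\eta)=\eta(z)\exp\Big(\sum_{j\ge1}u_j(z)_{(j)}\Big).$$
The map $uy^j\mapsto u_{(j)}$ is an $\operatorname{Aut}V$-equivariant representation of the Lie algebra $V_1[[y]]$ on each $V_{\le e}$, and $\Gamma$ is the corresponding action of jets. Hence $\Gamma$ is multiplicative and $\operatorname{Aut}V$-equivariant, and $\Gamma(\exp F)=e^{\operatorname{ad}F}$. In particular $\Gamma(\eta)$ is locally a product of elementary maps. By Lemma 2.2 it is compatible with changes of coordinate.

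Choose transition functions for $\rho$ and $\rho'$ with $g'_{\mu\nu}\in Ng_{\mu\nu}$. The collections of $N$-valued maps satisfying $\eta_\mu=g'_{\mu\nu}\eta_\nu g_{\mu\nu}^{-1}$ are the sections of a holomorphic fibre bundle $\mathcal I$ over $X\setminus S$, with fibre $N$. A holomorphic section $\eta$ gives an isomorphism $\Gamma(\eta):\mathcal V_\rho\to\mathcal V_{\rho'}$ away from $S$.

We use Grauert's Oka principle in the following form [F, Ch. 5]. For a holomorphic fibre bundle over a Stein manifold whose fibre is a complex Lie group, the inclusion of holomorphic sections into continuous sections is a bijection on path components.

**Step 1: a global section.** For $i\ge2$, the constant map $\epsilon_i=1$ is a section of $\mathcal I$ on a punctured disc at $x_i$. Since $x_1$ is also removed, $X\setminus S$ is obtained up to homotopy from these punctured discs by attaching cells of dimension at most one. As $N$ is connected, the $\epsilon_i$ extend to a continuous section over $X\setminus S$.

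The surface $X\setminus S$ is Stein, so this section is homotopic to a holomorphic section $\eta$. For $i\ge2$, $\eta$ is homotopic to $\epsilon_i$ on the punctured disc at $x_i$.

**Step 2: the point $x_1$.** Here $\eta(e^{2\pi\mathrm i}z)=g_1'\eta(z)$. Multiplying on the right by a path of constants, we see that $\eta$ is homotopic to a section given on a circle by a path in $N$ from $1$ to $g_1'$.

The element $g_1'\in N$ has finite order, so it lies in a maximal torus of a maximal compact subgroup. The fundamental group of this torus surjects onto $\pi_1(N)$. Hence the path is homotopic, with fixed ends, to $\lambda\mapsto\sigma(\lambda u)$ for some $u\in V_1$ with $\sigma(u)=g_1'$. Thus $\eta$ is homotopic near $x_1$ to $\epsilon_1=\exp(-u\log z_1)$.

**Step 3: a deformation.** Punctured discs are Stein, so the homotopies from $\epsilon_i$ to $\eta$ can be taken through holomorphic sections. Subdivide them finely. On a relatively compact annulus around $x_i$ we then get
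$$\eta=\epsilon_i\exp(F_{i1})\cdots\exp(F_{ik}),$$
where the $F_{ij}$ are holomorphic and $V_1$-valued, and $F_{ij}(e^{2\pi\mathrm i}z)=g_iF_{ij}(z)$. Here $g_1=1$.

Define a twist $\mathcal V_t$, $t\in\mathbb C$, as follows. Use $\mathcal V_\rho$ inside the outer circles of the annuli, and $\mathcal V_{\rho'}$ outside the inner circles. Glue them on the $i$-th annulus by
$$\Gamma(\epsilon_i)\,e^{t\operatorname{ad}F_{i1}}\cdots e^{t\operatorname{ad}F_{ik}}.$$
By §3, the blocks of $\mathcal V_0$ and of $\mathcal V_1$ with modules $W_\bullet$ are isomorphic.

For $t=1$, the identity inside and $\Gamma(\eta)$ outside give $\mathcal V_\rho\cong\mathcal V_1$. So the blocks of $\mathcal V_1$ are $\operatorname{Bl}(\rho;W_\bullet)$.

For $t=0$, the maps $\Gamma(\epsilon_i)$ are defined on the whole punctured discs and preserve meromorphy. They identify $\mathcal V_0$ with $\mathcal V_{\rho'}$. Under this identification a section $s$ of $\mathcal V_{\rho'}$ acts on $W_1$ by $\operatorname{Res}_zY_{W_1}(\Delta(u,z)s(z),z)$, and on the other modules as usual. So the blocks of $\mathcal V_0$ are $\operatorname{Bl}(\rho';\Delta(u)W_1,W_2,\dots,W_n)$.

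If $g_1'=1$ and $\pi_1(N)=1$, Step 2 allows $u=0$. ∎

## 5. Proof of Theorem 3

Represent $\xi$ by a locally constant cocycle $\xi_{\mu\nu}\in\mathfrak h$, taken modulo coboundaries of cochains that vanish on the discs $U_i$. The twist $\rho\,\sigma(t\xi)$ is given by
$$s_\mu=g_{\mu\nu}\sigma(t\xi_{\mu\nu})C_{\psi_{\mu\nu}}s_\nu.$$
The multivalued function $F$ is a meromorphic cochain with $F_\mu-F_\nu=2\pi\mathrm i\xi_{\mu\nu}$. By (V) it exists, and locally in families it can be chosen holomorphic in the parameters and linear in $\xi$.

**Convergence and bijectivity.** Differentiating the transition rule shows that the operators $\partial_t+\operatorname{ad}F_\mu$ agree on overlaps. So in (3.2) we may take $\nabla_{\partial_t}=\partial_t+K$, where $K$ is independent of $t$.

By Lemma 3.2, a block $\phi$ for $\rho$ extends to an entire family $\phi_t$ of blocks for $\rho\,\sigma(t\xi)$, with $\partial_t\phi_t(w)=\phi_t(Kw)$ for $w\in\mathbb W$. Its Taylor series is
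$$\phi_t(w)=\sum_{l\ge0}\frac{t^l}{l!}\phi(K^lw).$$
This series converges absolutely for all $t$. It converges locally uniformly in any further parameters, because $\phi_t(w)$ is jointly holomorphic. The map $\Theta_\xi:\phi\mapsto\phi_1$ is a parallel transport, so it is an isomorphism.

**Independence of $F$.** Let $G$ be a single-valued $\mathfrak h$-valued meromorphic function. Since $\mathfrak h$ is primary and fixed by $\rho$, $G$ is a global section of $\mathcal V_\rho$. Hence $\phi\circ G_{\mathbb W}=0$ for every block $\phi$. The form $dF$ is single-valued, so (2.5) and the residue theorem give
$$[K,G_{\mathbb W}]=\sum_i\operatorname{Res}_{x_i}\langle dF,G\rangle=0.\tag{5.1}$$
Therefore $\phi\circ(K+G_{\mathbb W})^l=\phi\circ K^l$. Any two choices of $(F_i)$ differ by such a $G$.

**Variation of the curve.** For a fixed flat twist on a varying curve, (2.3) shows that $r_{\mu\nu}=f_{\mu\nu}\omega$. Here $(f_{\mu\nu})$ is a cocycle of vector fields that depends only on the family of curves. Split it by meromorphic vector fields $f_\mu$. The resulting operator $\nabla=\partial+\sum_i(f_i\omega)_{W_i}$ serves for all flat twists of the given type.

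On $\mathfrak h$-valued functions, $\mathcal D$ acts as $\partial-f_\mu\partial_z$, which kills constants. So $G=\mathcal DF_\mu$ is single-valued, and $[\nabla,K]=G_{\mathbb W}$ by (2.5). By (5.1), for any holomorphic family of blocks $\phi$,
$$\phi\circ[\nabla,K^l]=l\,\phi\circ G_{\mathbb W}K^{l-1}=0.$$
Summing over $l$ gives
$$\partial\circ(\Theta_\xi\phi)-(\Theta_\xi\phi)\circ\nabla=\Theta_\xi(\partial\circ\phi-\phi\circ\nabla).\qquad∎$$

## 6. Genus one: proof of Theorem 4

We use Zhu's structure $Y[a,z]=Y(e^{zL_0}a,e^z-1)$, with conformal vector $\tilde\omega=\omega-\frac c{24}\mathbf 1$ and Virasoro modes $L[m]$. It is isomorphic to the original structure through $\mathcal U(e^y-1)$, which commutes with $\operatorname{Aut}V$ and fixes $u$ and $v$.

Apply the preceding sections to this structure, with
$$X=\mathbb C/\Lambda_\tau,\qquad\Lambda_\tau=2\pi\mathrm i(\mathbb Z\tau+\mathbb Z),\qquad S=\{0\},\qquad W_1=V.$$
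The twist $(g,h)$ has as sections the $V$-valued meromorphic functions with poles in $\Lambda_\tau$ such that
$$s(z+2\pi\mathrm i)=gs(z),\qquad s(z+2\pi\mathrm i\tau)=h^{-1}s(z).$$

With the Eisenstein series normalized as in [DLM], put
$$P(z)=\frac1z-\sum_{k\ge1}E_{2k}(\tau)z^{2k-1}=\frac12+\frac1{e^z-1}-\sum_{m\ge1}\frac{q^m}{1-q^m}(e^{mz}-e^{-mz}).$$
This extends to an odd meromorphic function with simple poles on $\Lambda_\tau$. It satisfies $P(z+2\pi\mathrm i)=P(z)$ and $P(z+2\pi\mathrm i\tau)=P(z)-1$. Hence $q\partial_q+\mathsf L_{P\tilde\omega}$ preserves sections, and (3.2) becomes $q\partial_q+H$, where
$$H=L[-2]-\sum_{k\ge1}E_{2k}L[2k-2].$$

Define $\mathcal C(g,h)$ to be the space of holomorphic families of blocks $T(a,\tau)$ on the upper half plane with $q\partial_qT(a,\tau)=T(Ha,\tau)$. By Lemma 3.2 it is isomorphic to the space of blocks at any one $\tau$.

For $g,h$ of finite order this is the space $\mathcal C_1(g,h)$ of [DLM]. Indeed, modulo the image of $\mathsf d$, the sections are spanned by joint eigenvectors of $g,h$ multiplied by $1$, by $\wp$, or by a twisted Weierstrass function with a simple pole. These give the defining relations of [DLM].

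### 6.1 Part (a)

Put $\kappa=\gamma\tau+\delta$. The map $T\mapsto T|A$ sends $\mathcal C(g,h)$ to $\mathcal C(g^\alpha h^\gamma,g^\beta h^\delta)$, by the same calculation as for finite order. The sections correspond under $s(z)\mapsto\kappa^{L[0]}s(z/\kappa)$. In the differential equation, the derivative of $\kappa^{-L[0]}$ cancels the anomaly in $E_2(A\tau)=\kappa^2E_2(\tau)-\gamma\kappa/2\pi\mathrm i$.

Let $\mathfrak h$ be the span of $u$ and $v$, and put
$$F_{u,v,\tau}(z)=uz+2\pi\mathrm i(u\tau+v)P(z),\qquad K_{u,v,\tau}=\operatorname{Res}_zY[F_{u,v,\tau}(z),z].$$
The function $F_{u,v,\tau}$ increases by $2\pi\mathrm iu$ along the period $2\pi\mathrm i$, and by $-2\pi\mathrm iv$ along the period $2\pi\mathrm i\tau$. By Theorem 3,
$$(\Theta_{u,v}T)(a,\tau)=\sum_{l\ge0}\frac1{l!}T(K_{u,v,\tau}^{\,l}a,\tau)\tag{6.1}$$
defines an isomorphism $\mathcal C(g,h)\to\mathcal C(g\sigma(u),h\sigma(v))$.

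An odd meromorphic function with at most simple poles on $\Lambda_\tau$ is determined by its additive periods. The function $F_{u,v,A\tau}(z/\kappa)$ increases by $2\pi\mathrm iu$ along $2\pi\mathrm i(\gamma\tau+\delta)$, and by $-2\pi\mathrm iv$ along $2\pi\mathrm i(\alpha\tau+\beta)$. Since
$$1=\alpha(\gamma\tau+\delta)-\gamma(\alpha\tau+\beta),\qquad\tau=\delta(\alpha\tau+\beta)-\beta(\gamma\tau+\delta),$$
we obtain $F_{u,v,A\tau}(z/\kappa)=F_{\alpha u+\gamma v,\,\beta u+\delta v,\,\tau}(z)$.

For $w\in\mathfrak h$, the operator $\operatorname{Res}_zz^mY[w,z]$ lowers $L[0]$-weight by $m$. Hence
$$K_{u,v,A\tau}\,\kappa^{-L[0]}=\kappa^{-L[0]}K_{\alpha u+\gamma v,\,\beta u+\delta v,\,\tau}.$$
Substituting this into (6.1) proves (a) term by term. ∎

### 6.2 Part (b)

We first specify the trace data.

* The module $M$ is a direct sum of finite-dimensional generalized $L_0$-eigenspaces $M_\lambda$. The eigenvalues lie in finitely many sets $\lambda_j+\mathbb N$, and the Jordan blocks of $L_0$ have bounded size.
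* $\operatorname{Tr}$ is the ordinary trace, or a pseudo-trace relative to an algebra commuting with $V$ and $\varphi$. We use only linearity and the identity $\operatorname{Tr}_{M_\lambda}(QQ')=\operatorname{Tr}_{M_{\lambda'}}(Q'Q)$ for maps between eigenspaces that commute with that algebra.
* Traces on $M$ are summed over the $M_\lambda$.

The hypothesis that $T_M$ converges and lies in $\mathcal C(g,h)$ holds for the trace functions of [DLM] and the pseudo-trace functions of [M2].

For $w\in\mathfrak h$ write $w\{f\}=\operatorname{Res}_zf(z)Y[w,z]$. The substitution $y=e^z-1$ gives
$$w\{e^{mz}\}=\sum_{j\ge0}\binom mjw_{(j)},\qquad w\Big\{\frac1{e^z-1}\Big\}=w_{(-1)},\qquad e^{u\{z\}}=\Delta(u,1).$$

**Step 1: Zhu's recursion with zero modes inserted.** Fix $l\ge0$ and put $Y_a=Y_M(a,1)$. Write $[\![Q]\!]$ for the formal $q$-series $\operatorname{Tr}_MQ\,w_{(0)}^l\varphi^{-1}q^{L_0-c/24}$, in which only the degree-preserving part of $Q$ contributes. We have
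$$[w_{(m)},Y_a]=Y_{w\{e^{mz}\}a},\qquad[\![w_{(m)}Y_a]\!]=q^{-m}[\![Y_aw_{(m)}]\!].$$
For $m=0$ this gives $[\![Y_{w\{1\}a}]\!]=0$. For $m>0$ it gives
$$[\![Y_aw_{(m)}]\!]=\frac{q^m}{1-q^m}[\![Y_{w\{e^{mz}\}a}]\!],\qquad[\![w_{(-m)}Y_a]\!]=-\frac{q^m}{1-q^m}[\![Y_{w\{e^{-mz}\}a}]\!].$$
Since $g$ fixes $w$, we have
$$Y_{w_{(-1)}a}=\sum_{m>0}w_{(-m)}Y_a+\sum_{m\ge0}Y_aw_{(m)}.$$
Together with the expansion of $P$, these identities give $[\![Y_aw_{(0)}]\!]=[\![Y_{w\{P\}a}]\!]$. By induction on $l$,
$$\operatorname{Tr}_Mo(a)\,w_{(0)}^l\varphi^{-1}q^{L_0-c/24}=T_M(w\{P\}^la,\tau).\tag{6.2}$$

**Step 2: convergence.** We may take the $\lambda_j$ distinct modulo $\mathbb Z$. Every function in (6.2) has the form
$$\sum_j\sum_{k\le k_0}q^{\lambda_j-c/24}\tau^kf_{jk}(q),$$
with $k_0$ fixed and $f_{jk}$ holomorphic on $|q|<1$. By taking finite differences, each $q^{\lambda_j-c/24}f_{jk}$ is a fixed linear combination of integer translates of the function, with coefficients polynomial in $\tau$. So locally uniform convergence of such functions on the upper half plane implies locally uniform convergence of the $f_{jk}$ on $0<|q|<1$. By the maximum principle, the $f_{jk}$ then converge locally uniformly on the whole disc.

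Now $w\{P\}=K_{0,\,w/2\pi\mathrm i,\,\tau}$. By Theorem 3, the series $\sum_lT_M(w\{P\}^la,\tau)/l!$ converges locally uniformly. Its sum therefore has a convergent $q$-expansion, obtained by summing over $l$ coefficient by coefficient. By (6.2), for every $w\in\mathfrak h$ and every $\tau$,
$$\operatorname{Tr}_Mo(a)\,e^{w_{(0)}}\varphi^{-1}q^{L_0-c/24}=\sum_{l\ge0}\frac1{l!}T_M(w\{P\}^la,\tau),\tag{6.3}$$
and the left side converges.

**Step 3: identification.** Fix $\tau$ and take $w=2\pi\mathrm i(u\tau+v)$. Then $K_{u,v,\tau}=w\{P\}+u\{z\}$, and $[w\{P\},u\{z\}]=-\langle u,w\rangle$. As formal power series in $t$,
$$e^{tK_{u,v,\tau}}a=e^{t^2\langle u,w\rangle/2}\,e^{tw\{P\}}e^{tu\{z\}}a.$$
Here $e^{tu\{z\}}a$ is a polynomial in $t$. After applying $T_M$, both sides are therefore entire in $t$. Set $t=1$ and use (6.3):
$$(\Theta_{u,v}T_M)(a,\tau)=e^{\langle u,w\rangle/2}\operatorname{Tr}_Mo(\Delta(u,1)a)\,e^{w_{(0)}}\varphi^{-1}q^{L_0-c/24}.$$
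Since $\langle u,w\rangle/2=\pi\mathrm i\tau\langle u,u\rangle+\pi\mathrm i\langle u,v\rangle$, the right side is $Z_M(a;u,v;\tau)$. ∎

## 7. The rational case

*Proof of Corollary 5.* We use three known results.

* $\operatorname{Aut}V$ is a linear algebraic group [DG], and its identity component is $N$ [H, Theorem 1.1].
* $V$ is $g$-rational for every $g$ of finite order. This follows from the regularity of $V^{\langle g\rangle}$ [CM]; see [DRX].
* For commuting $g,h$ of finite order with $V$ $g$-rational, the functions $T_M$ of the irreducible $h$-stable $g$-twisted modules form a basis of $\mathcal C(g,h)$ [DLM].

(a) A complex linear algebraic group has a finite subgroup $\Phi$ meeting every component [BS]. A twist $\rho$ of type $(1,\dots,1)$ factors through the fundamental groupoid of $X\setminus\{x_1\}$, which is free. Replace the image of each free generator by an element of $\Phi$ in the same component. This defines a $\Phi$-valued $\rho'$ with $\rho'\equiv\rho$ modulo $N$, and Theorem 2 applies.

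(b) Let $D$ be the Zariski closure of the group generated by the given pair. It is commutative. Its identity component $D^0=\exp(\operatorname{Lie}D)$ is divisible, so $D=D_1\times D^0$ with $D_1$ finite. The Lie algebra of $D$ is an abelian subalgebra of $V_1$ fixed by $D$. Hence the pair equals $(g\sigma(u),h\sigma(v))$ with $g,h\in D_1$ and $u,v\in\operatorname{Lie}D$. Now apply Theorem 4 to the basis $T_M$. ∎

**The correction in Theorem 2 is necessary.** Let $V$ be the lattice algebra of $\mathbb Z\alpha$ with $\langle\alpha,\alpha\rangle=2$, so that $\operatorname{Aut}V=N=PSL_2(\mathbb C)$. Let $g=\sigma(\alpha/4)$, and let $h$ be the standard lift of $-1$. These are commuting inner involutions.

The two irreducible $g$-twisted modules have $\alpha_{(0)}$-spectra $2\mathbb Z+\frac12$ and $2\mathbb Z-\frac12$, so $h$ exchanges them. Hence $\mathcal C(g,h)=0$, whereas $\dim\mathcal C(1,1)=2$. Thus an arbitrary inner twist can change the blocks if the inserted module is kept fixed.
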